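\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Coupling the Kolmogorov Diffusion:\\ the exact range of Markovian coupling rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly how fast a Markovian coupling can bring together two copies of the Kolmogorov diffusion (Brownian motion with $k\ge1$ iterated time integrals). For every pair of distinct starting points and every positive non-increasing $f$, some Markovian coupling has a coupling time $\tau$ with $\Prob{\tau>t}=O(f(t))$ if and only if $\int^\infty (tf(t))^{-2}\dd t<\infty$. The same test governs all immersed couplings. In particular, the rate $t^{-1/2}(\log t)^\beta$ is attainable precisely when $\beta>\frac12$. It follows that no Markovian coupling is efficient or optimal, whatever the starting points. Banerjee and Kendall had proved this for pairs with equal Brownian coordinates, and in the case of optimality only for $k=1$. In contrast, at any one prescribed time an explicit Markovian coupling comes within a constant factor of the total variation bound, though none attains it. Finally, efficiency remains impossible if the coupling may look $o(t)$ ahead at time $t$. This answers the question of Banerjee and Kendall on bounded look-ahead.
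\end{abstract}

\noindent\emph{Keywords:} co-adapted coupling; coupling rate; efficient coupling; finite-look-ahead coupling; hypoelliptic diffusion; immersed coupling; integral test; Kolmogorov diffusion; Markovian coupling; maximal coupling.

\section{Introduction}\label{sec:intro}
This paper measures how much a coupling is slowed down when it may not look into the future. The setting is the Kolmogorov diffusion, the simplest hypoelliptic diffusion that is not elliptic. Banerjee and Kendall \cite{BK} showed that its Markovian couplings cannot be efficient from all pairs of starting points. Here we find exactly which rates such couplings can achieve, from each pair. This introductory section fixes definitions, reviews earlier work, and states the main result.

\subsection{The Kolmogorov diffusion}
Fix an integer $k\ge1$ and a standard real Brownian motion $B$. The \emph{Kolmogorov diffusion of index $k$} begun at $x=(x_0,\dots,x_k)\in\Reals^{k+1}$ is the process $X=(X_0,\dots,X_k)$ given by
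\[
X_0(t)=x_0+B(t),\qquad X_r(t)=x_r+\int_0^tX_{r-1}(s)\dd s\quad(r=1,\dots,k).
\]
A \emph{coupling from $(x,y)$} consists of $X$ and a second copy $Y$ on the same probability space, begun at $y$ and driven by a Brownian motion $\tB$. Throughout we write
\[
z=x-y,\qquad Z=X-Y,\qquad U=Z_0=z_0+B-\tB,\qquad V=Z_1.
\]
The \emph{coupling time} and its tail are
\[
\tau=\inf\{t\ge0: Z(s)=0\text{ for all }s\ge t\},\qquad p(t)=\Prob{\tau>t}.
\]
The coupling is \emph{successful} if $\tau<\infty$ almost surely. A \emph{strategy} is a choice of coupling for each pair $(x,y)$.

\subsection{Immersed and Markovian couplings}
A coupling is \emph{immersed}, or \emph{co-adapted}, if $B$ and $\tB$ are Brownian motions for one and the same filtration $(\F_t)$. In that case $U$ is a continuous martingale with $\mathrm{d}[U]\le4\dd t$. An immersed coupling is \emph{Markovian} if in addition $(X,Y)$ is a Markov process. Its transition kernels are allowed to depend on time. The basic ingredients are \emph{reflection} coupling, $\mathrm{d}\tB=-\mathrm{d}B$, and \emph{synchronous} coupling, $\mathrm{d}\tB=\mathrm{d}B$.

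Ben Arous, Cranston and Kendall \cite{BCK} obtained a successful immersed coupling for $k=1$ by switching between these two ingredients. Kendall and Price \cite{KP} did the same for all $k$, by a construction that is explicit for $k=2$ and implicit beyond. For $k=1$, Jansons and Metcalfe \cite{JM} used asymptotic and numerical methods to study how to maximize the chance of coupling before an exponential time.

\subsection{Maximal, efficient and optimal couplings}
Let $d_t(x,y)$ be the total variation distance between the laws of $X(t)$ and $Y(t)$. Every coupling satisfies $p(t)\ge d_t(x,y)$. A coupling is \emph{maximal} \cite{Griffeath} if equality holds for all $t$. It is \emph{efficient} \cite{BuK,BK} if $p(t)/d_t(x,y)$ is bounded. A Markovian coupling is \emph{optimal} if it minimizes $p(t)$ among Markovian couplings for all $t$ at once.

If $z_r$ is the first non-zero coordinate of $z$, then $d_t(x,y)$ has order $t^{-r-1/2}$ as $t\to\infty$. Banerjee and Kendall \cite{BK} proved the following.
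\begin{itemize}
\item No Markovian coupling from distinct points is maximal.
\item If $z_0=0$ and $z\neq0$, every Markovian coupling has $\liminf\sqrt t\,p(t)>0$ and is therefore inefficient. Hence there is no efficient Markovian strategy.
\item For $k=1$, the coupling of \cite{BCK} has $p(t)$ of order $t^{-1/3}$.
\item For $k=1$ and $z_0=0$, a Markovian coupling tailored to a given time $T$ achieves $p(T)=O(1/T)$. Hence no Markovian coupling from such a pair is optimal.
\item There is an efficient strategy that looks ahead over blocks of geometrically growing length.
\end{itemize}
Bou-Rabee, Cox and Schieven \cite{BCS} have recently carried the inefficiency argument over to kinetic Langevin diffusions with quadratic potential. Their argument again uses special pairs of starting points, for which the total variation distance decays unusually fast. Efficient non-Markovian couplings have been developed for the Heisenberg group \cite{BGM} and for free step-two Carnot groups \cite{Benefice}.

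For the generic pairs, those with $z_0\neq0$, these results leave open whether an efficient Markovian coupling exists. As far as we know, even for $k=1$ the best Markovian rate had only been located between $t^{-1/2}$ and $t^{-1/3}$.

\subsection{Questions}
We address three questions.
\begin{itemize}
\item[Q1:] Which rates of decay of $p(t)$ can a Markovian coupling achieve? Is there any pair of distinct starting points from which it can be efficient, or optimal?
\item[Q2:] How close can a Markovian coupling come to the total variation bound at a single time, prescribed in advance?
\item[Q3:] Does a bounded look-ahead suffice for efficiency, at least when $z_0\ne0$? This is asked in \cite[Sections 4 and 5]{BK}.
\end{itemize}
The main result answers Q1.

\begin{theorem}[Integral test for Markovian coupling rates]\label{thm:main}
Let $k\ge1$ and $x\ne y$, and let $f:[1,\infty)\to(0,\infty)$ be non-increasing. The following are equivalent.
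\begin{itemize}
\item[(i)] Some immersed coupling from $(x,y)$ has $p(t)=O(f(t))$ as $t\to\infty$.
\item[(ii)] Some Markovian coupling from $(x,y)$ has $p(t)=o(f(t))$ as $t\to\infty$.
\item[(iii)] The function $f$ passes the test
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\mathrm{d}t}{t^2f(t)^2}\;<\;\infty.
\end{equation}
\end{itemize}
\end{theorem}

Thus the attainable rates depend neither on the index nor on the starting points, and $t^{-1/2}(\log t)^\beta$ is attainable if and only if $\beta>\frac12$.

The test has a heuristic explanation, which the proofs will not rely on. Put $a=\E|U|$. With probability about $a/\rho$, the process $U$ makes an excursion of height $\rho$, leaving $|V|$ of order $\rho^3$. To cancel this by time $t$, one must drive $U$ past zero to a distance $\rho^3/t$. This increases $a$ by about $a\rho^2/t$. A failure probability $f(t)$ requires such treatment up to $\rho\approx a/f(t)$. Each doubling of $t$ therefore decreases $a^{-2}$ by about $1/(tf(t)^2)$, while $a^{-2}$ has to remain positive.

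Section \ref{sec:calcs} introduces a family of martingales indexed by polynomials. Section \ref{sec:negative} contains the negative results: an immersed coupling is not maximal even at one time (Theorem \ref{thm:notmax}), and its tail must pass the integral test (Theorem \ref{thm:necessary}). Section \ref{sec:positive} contains the constructions. Theorem \ref{thm:fixed} answers Q2 up to a constant factor, and Theorem \ref{thm:sufficient} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:look} answers Q3 in the negative (Theorem \ref{thm:look}), and Section \ref{sec:conc} discusses what remains open. The proofs use only standard stochastic calculus.

\section{Polynomial martingales for the Kolmogorov diffusion}\label{sec:calcs}
Up to the end of Section \ref{sec:positive}, $C$ denotes a positive constant that depends only on $k$ and may change from line to line. We write $|z|=\sum_r|z_r|$.

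Let $\Poly$ be the space of real polynomials of degree at most $k$. For each $t$, the formula
\[
\langle w,\phi\rangle_t\;=\;\sum_{r=0}^k(-1)^r\phi^{(r)}(t)\,w_r
\]
defines a non-degenerate pairing of $\Reals^{k+1}$ with $\Poly$. Put $X^\phi(t)=\langle X(t),\phi\rangle_t$, and define $Y^\phi$ and $Z^\phi$ likewise. On differentiation the drift terms telescope, leaving
\begin{equation}\label{eq:mart}
X^\phi(t)=X^\phi(0)+\int_0^t\phi\dd B,\qquad Z^\phi(t)=Z^\phi(0)+\int_0^t\phi\dd U.
\end{equation}
The integrals can be defined pathwise by integration by parts, so \eqref{eq:mart} holds for any coupling. Write $Z^\bullet(t)\in\Poly^*$ for the linear functional $\phi\mapsto Z^\phi(t)$. It vanishes exactly when $Z(t)=0$, and \emph{it stays constant during synchronous coupling}.

For a compact interval $J$ of length $|J|>0$ and a time $t\in J$, we measure the discrepancy by
\[
\|Z(t)\|_J\;=\;\sup\Bigl\{|Z^\phi(t)|:\phi\in\Poly,\ \sup_J|\phi|\le1\Bigr\}.
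\]

\begin{lemma}\label{lem:norm}
\begin{itemize}
\item[(a)] If $t\in I\subseteq J$, then $|U(t)|\le\|Z(t)\|_J\le\|Z(t)\|_I$.
\item[(b)] If $t\in J$, then $C^{-1}\|Z(t)\|_J\le\sum_r|J|^{-r}|Z_r(t)|\le C\|Z(t)\|_J$.
\item[(c)] For an immersed coupling, $\|Z(\cdot)\|_J$ is a continuous submartingale on $J$, and
\[
\E\bigl[\|Z(t)\|_J\mid\F_s\bigr]\;\le\;\|Z(s)\|_J+C|J|^{1/2}\qquad\text{for }s\le t\text{ in }J.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is immediate from the definition. An affine change of variable to $[0,1]$ shows that the norms $\sup_J|\phi|$ and $\max_r|J|^r|\phi^{(r)}(t)|$ on $\Poly$ are equivalent, uniformly in $J$ and $t\in J$. Passing to dual norms gives (b).

In (c), the process is a fixed norm of the continuous martingale $Z^\bullet$, hence a continuous submartingale. Write $J=[a,a+h]$. If $\sup_J|\phi|\le1$, then the coefficients of $\phi$ in the basis $e_r(u)=((u-a)/h)^r$ are bounded by $C$. Thus
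\[
\|Z(t)\|_J\le\|Z(s)\|_J+C\sum_r\Bigl|\int_s^te_r\dd U\Bigr|,
\]
and each integral has conditional second moment at most $4h$.
\end{proof}

We also need the Gaussian calculation of \cite[Section 2]{BK} in these coordinates. Fix $0\le t<T$, and define $\phi_t\in\Poly$ by
\begin{equation}\label{eq:riesz}
Z^\psi(t)=\int_t^T\psi(s)\phi_t(s)\dd s\qquad\text{for all }\psi\in\Poly.
\end{equation}
Let $\psi_0,\dots,\psi_k$ be an orthonormal basis of $\Poly$ in $L^2[t,T]$, so that $\phi_t=\sum_iZ^{\psi_i}(t)\psi_i$. For a diffusion begun at $X(t)$ at time $t$, \eqref{eq:mart} shows that the variables $X^{\psi_i}(T)$ are independent Gaussians with means $X^{\psi_i}(t)$ and variance $1$. Hence the laws at time $T$ of the diffusions begun at $X(t)$ and $Y(t)$ have log-likelihood ratio
\begin{equation}\label{eq:llr}
w\;\longmapsto\;\langle w,\phi_t\rangle_T-\tfrac12\bigl(X^{\phi_t}(t)+Y^{\phi_t}(t)\bigr).
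\end{equation}
Taking $t=0$ gives $d_T(x,y)=\Prob{|N(0,1)|\le\frac12\|\phi_0\|_{L^2[0,T]}}$. By equivalence of norms on $\Poly$ and scaling, $\|\phi_0\|_{L^2[0,T]}$ is comparable to $T^{-1/2}\|Z(0)\|_{[0,T]}$. Therefore
\begin{equation}\label{eq:tv}
C^{-1}d_T(x,y)\;\le\;\min\Bigl\{1,\;\sum_{r=0}^k\frac{|z_r|}{T^{r+1/2}}\Bigr\}\;\le\;C\,d_T(x,y).
\end{equation}

\section{Limitations of immersed couplings}\label{sec:negative}
The results of this section hold for all immersed couplings, and so for all Markovian ones.

\subsection{Immersed Kolmogorov couplings are not maximal even at one time}
The next proof uses the separating half-spaces of \cite{BKrigid} and \cite[Section 3.1]{BK}. Those arguments assume maximality at all times, whereas here one time is enough.

\begin{theorem}\label{thm:notmax}
Every immersed coupling from distinct points $x,y$ satisfies $\Prob{X(T)\ne Y(T)}>d_T(x,y)$ for every $T>0$.
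\end{theorem}
\begin{proof}
Suppose that equality holds at $T$. Let $\phi=\phi_0\ne0$ be given by \eqref{eq:riesz}, and put
\[
m=\tfrac12\bigl(X^\phi(0)+Y^\phi(0)\bigr),\qquad H=\{w:\langle w,\phi\rangle_T>m\}.
\]
By \eqref{eq:llr}, $d_T(x,y)=\E[\mathbf 1_H(X(T))-\mathbf 1_H(Y(T))]$. So, almost surely on $\{X(T)\ne Y(T)\}$, we have $X(T)\in H$ and $Y(T)\notin H$.

Fix $t<T$ and condition on $\F_t$. The conditional law of $X(T)$ then dominates that of $Y(T)$ on $H$, and is dominated by it off $H$. Since the coupling is immersed, the conditional log-likelihood ratio is \eqref{eq:llr}. When $Z(t)\ne0$ this is a non-constant affine function, and we have just seen that it changes sign across $\partial H$. Thus, almost surely on $\{Z(t)\ne0\}$, the polynomial $\phi_t$ is a positive multiple of $\phi$ and
\begin{equation}\label{eq:mid}
X^\phi(t)+Y^\phi(t)=2m.
\end{equation}
Put $\Phi(t)=\int_t^T(t-s)\phi(s)\dd s$. This is a non-zero polynomial, since $\Phi''=-\phi$. Taking $\psi(s)=1$ and $\psi(s)=t-s$ in \eqref{eq:riesz} shows that $(U(t),V(t))$ is proportional to $(\Phi'(t),\Phi(t))$. Hence
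\begin{equation}\label{eq:prop}
\Phi(t)U(t)=\Phi'(t)V(t).
\end{equation}

By continuity, \eqref{eq:mid} and \eqref{eq:prop} almost surely hold throughout a random initial interval of positive length. Take quadratic variations on this interval, and recall that $\phi$ and $\Phi$ have only finitely many zeros. From \eqref{eq:mid} we get $[B+\tB]=0$. From \eqref{eq:prop} we get $[B-\tB]=0$, because $V$ is continuously differentiable. This contradicts $[B+\tB](t)+[B-\tB](t)=4t$.
\end{proof}

\subsection{Immersed Kolmogorov couplings must pass the integral test}
\begin{theorem}\label{thm:necessary}
Every immersed coupling from distinct points has $p(t)>0$ for all $t$, and
\[
\int_1^\infty\frac{\mathrm{d}t}{t^2p(t)^2}\;<\;\infty.
\]
\end{theorem}
\begin{proof}
If the coupling is not successful, then $p$ is bounded away from zero and there is nothing to prove. So suppose that $U$ and $V$ eventually vanish, and set $U(\infty)=0$.

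Adjoin to $\F_0$ an independent variable $\xi$, uniform on $[1,2]$. For $\rho>0$ define
\[
\sigma'_\rho=\inf\{t:|V(t)|\ge(\xi\rho)^3\},\qquad
\sigma_\rho=\sigma'_\rho\wedge\inf\{t:|U(t)|\ge6\xi\rho\},
\]
\[
q(\rho)=\Prob{\sigma_\rho<\infty},\qquad \lambda(\rho)=\E|U(\sigma_\rho)|.
\]
We have $q(\rho)=\Prob{G/\xi\ge\rho}$, where $G=\max_t\max\{|U(t)|/6,|V(t)|^{1/3}\}$ is finite. So $q$ decreases to zero, and it is continuous; continuity is the only purpose of $\xi$. Each $U(\cdot\wedge\sigma_\rho)$ is a bounded martingale, so $\lambda$ is finite and non-decreasing.

If $U$ vanished identically, then $Z^\bullet$ would be constant and non-zero, and the coupling would not succeed. So $\E|U(t)|>0$ for some $t$. Since $\lambda(\rho)\ge\E|U(t\wedge\sigma_\rho)|$, Fatou's lemma shows that $\lambda(\rho)>0$ for large $\rho$. Fix $\rho_0$ with
\[
\lambda(\rho_0)>0,\qquad |z_0|\le\rho_0,\qquad |z_1|\le\tfrac12\rho_0^3.
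\]
From now on $\rho\ge\rho_0$. Then $|U(\sigma_\rho)|\le12\rho$, so
\begin{equation}\label{eq:lam}
\lambda(\rho)\;\le\;12\rho\,q(\rho).
\end{equation}

\emph{Step 1: a large discrepancy creates area and takes time.} We claim that
\begin{equation}\label{eq:step1}
\Prob{\sigma'_\rho<\infty,\ \tau>\rho^2/12}\;\ge\;\tfrac34\,q(\rho).
\end{equation}
If $\sigma_\rho=\sigma'_\rho<\infty$, then by that time $V$ has travelled at least $\frac12(\xi\rho)^3$ at speed at most $6\xi\rho$. Hence $\tau>\sigma_\rho\ge\rho^2/12$.

If $\sigma_\rho<\sigma'_\rho$, then $|U(\sigma_\rho)|=6\xi\rho$. By Doob's inequality, the conditional probability that $U$ moves by $4\xi\rho$ within a further time $(\xi\rho)^2$ is at most $4(\xi\rho)^2/(4\xi\rho)^2=\frac14$. If it does not, then $|U|>2\xi\rho$ throughout this time. In that case $\tau>\rho^2$, and $V$ moves by more than $2(\xi\rho)^3$, which forces $\sigma'_\rho<\infty$. This proves \eqref{eq:step1}.

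\emph{Step 2: cancelling the area increases $\lambda$.} We claim that, for $\hat\rho>\rho$ and $T>0$,
\begin{equation}\label{eq:step2}
\lambda(\hat\rho)-\lambda(\rho)\;\ge\;\frac{2\rho^3}{T}\Bigl(\tfrac34q(\rho)-q(\hat\rho)-p(T)\Bigr).
\end{equation}
On $\{\sigma'_\rho<\infty\}$ let $\varsigma$ be the sign of $V(\sigma'_\rho)$. At that time $\varsigma V$ is at a running maximum, and $V'=U$, so $\varsigma U(\sigma'_\rho)\ge0$. Let
\[
\kappa=\inf\{t\ge\sigma'_\rho:\varsigma U(t)\le-\rho^3/T\},
\]
with $\kappa=\infty$ if $\sigma'_\rho=\infty$. Put $\widehat U=U(\cdot\wedge\sigma_{\hat\rho})$ and $D=\{\sigma'_\rho<\sigma_{\hat\rho}\}\in\F_{\sigma'_\rho}$. Off $D$ we have $\widehat U(\kappa)=\widehat U(\sigma'_\rho)$. Optional stopping at the times $\sigma_\rho\le\sigma'_\rho\le\kappa\le\infty$ gives
\begin{align*}
\lambda(\hat\rho)-\lambda(\rho)\;&\ge\;\E|\widehat U(\kappa)|-\E|\widehat U(\sigma'_\rho)|
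\;=\;\E\bigl[|\widehat U(\kappa)|-\varsigma\widehat U(\sigma'_\rho)\,;D\bigr]\\
&=\;\E\bigl[|\widehat U(\kappa)|-\varsigma\widehat U(\kappa)\,;D\bigr]
\;\ge\;\frac{2\rho^3}{T}\,\Prob{\kappa<\sigma_{\hat\rho}}.
\end{align*}
If $\sigma'_\rho<\infty$ and $\tau\le T$, then $\varsigma V$ falls from at least $\rho^3$ to $0$ within time $T$. The mean value theorem then gives $\kappa<\infty$. Hence
\[
\Prob{\kappa<\sigma_{\hat\rho}}\;\ge\;\Prob{\sigma'_\rho<\infty}-q(\hat\rho)-p(T),
\]
and \eqref{eq:step2} follows from \eqref{eq:step1}.

\emph{Step 3: summation over scales.} By \eqref{eq:lam}, $q(\rho_0)>0$. Put $q_j=4^{-j}q(\rho_0)$, and choose $\rho_0<\rho_1<\cdots$ with $q(\rho_j)=q_j$. Put
\[
\lambda_j=\lambda(\rho_j),\qquad t_j=\min\{t:p(t)\le q_j/4\}.
\]
The minimum exists because $p$ is right-continuous and tends to zero. By \eqref{eq:step1} and \eqref{eq:lam},
\begin{equation}\label{eq:tj}
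t_j\;\ge\;\frac{\rho_j^2}{12}\;\ge\;\frac{\lambda_j^2}{12^3q_j^2}.
\end{equation}
In particular $t_j\to\infty$, so $p$ never vanishes. Apply \eqref{eq:step2} with $(\rho,\hat\rho,T)=(\rho_j,\rho_{j+1},t_j)$, and then use \eqref{eq:lam}:
\[
\lambda_{j+1}-\lambda_j\;\ge\;\frac{\rho_j^3q_j}{2t_j}\;\ge\;\lambda_jw_j,
\qquad\text{where}\quad w_j=\frac{\lambda_j^2}{2\cdot12^3\,q_j^2t_j}.
\]
By \eqref{eq:tj} we have $w_j\le\frac12$, and therefore $(1+w_j)^{-2}\le1-w_j$. Thus
\[
\frac1{\lambda_j^2}-\frac1{\lambda_{j+1}^2}\;\ge\;\frac{w_j}{\lambda_j^2}\;=\;\frac1{2\cdot12^3\,q_j^2t_j}.
\]
The left-hand side telescopes, so $\sum_j(q_j^2t_j)^{-1}<\infty$. Finally $p>q_j/16$ on $[t_j,t_{j+1})$, whence
\[
\int_{t_0}^\infty\frac{\mathrm{d}t}{t^2p(t)^2}\;\le\;\sum_{j\ge0}\frac{256}{q_j^2t_j}\;<\;\infty.\qedhere
\]
\end{proof}

\section{Fast Markovian couplings of Kolmogorov diffusions}\label{sec:positive}
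Like those of \cite{BCK,KP}, our couplings use only reflection and synchronous coupling. As in the work of Eberle, Guillin and Zimmer \cite{EGZ} on Langevin dynamics, reflection is switched off when a linear functional of the discrepancy vanishes.

A \emph{switching rule} divides time into consecutive deterministic intervals $[s,s')$, which may accumulate from the left at isolated times. To each interval it attaches an open set $O\subseteq\Poly^*\setminus\{0\}$, possibly empty. At a time $t\in[s,s')$ we use reflection if $Z^\bullet(t)\in O$, and synchronous coupling otherwise. Since synchronous coupling freezes $Z^\bullet$, this means that we reflect until $Z^\bullet$ is first outside $O$, and then couple synchronously until $s'$.

Such a rule defines $\tB=\int\pm\dd B$ interval by interval, and by continuity at accumulation times. By L\'evy's theorem, $\tB$ is a Brownian motion in the filtration of $B$. The rule consults only the current time and state, so the path of $(X,Y)$ after time $t$ is a function of $(X(t),Y(t))$ and the later increments of $B$. Hence \emph{every switching rule defines a Markovian strategy}. Moreover $Z$ stays at zero once it gets there, so $p(t)=\Prob{Z(t)\ne0}$.

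We shall use the standard fact that Brownian motion begun at $u$ avoids zero up to time $t$ with probability at most $|u|/\sqrt t$.

\subsection{Markovian Kolmogorov couplings can be nearly maximal at a given time}
If $U$ could jump, then $k+1$ jumps at distinct times would suffice to cancel $Z^\bullet$. We imitate each jump by a short burst of reflection, and then correct the resulting errors by repeating the procedure.

Let $I=[b,b+w]$, and put $s_j=b+jw/(k+1)$ for $j=0,\dots,k$. Let $L_0,\dots,L_k\in\Poly$ be the Lagrange polynomials, $L_i(s_j)=\delta_{ij}$, and write $c_i=Z^{L_i}$. Since $\phi=\sum_i\phi(s_i)L_i$ and $\sup_I|L_i|\le C$,
\begin{equation}\label{eq:lagr}
\|Z(t)\|_I\;\le\;\sum_i|c_i(t)|\;\le\;C\|Z(t)\|_I\qquad(t\in I).
\end{equation}
Choose $\eta_0\in(0,1/(k+1))$, depending only on $k$, so that $L_j\ge\frac12$ on $[s_j,s_j+\eta_0w]$ for every $j$. Given $\eta\in(0,\eta_0]$, the \emph{sweep} of $I$ is the following switching rule.
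\begin{itemize}
\item[1.] In the window $W_j=[s_j,s_j+\eta w)$, use reflection so long as $c_j\ne0$.
\item[2.] At all other times in $I$, use synchronous coupling.
\end{itemize}
The sweep \emph{succeeds} if $c_j(s_j+\eta w)=0$ for every $j$.

\begin{lemma}\label{lem:sweep}
Start the sweep from a given state at time $b$, and let $S$ be the event that it succeeds. Then, with $C$ independent of $\eta$,
\begin{align*}
\E\|Z(b+w)\|_I\;&\le\;C\|Z(b)\|_I,\\
\Prob{S^c}\;&\le\;C(\eta w)^{-1/2}\|Z(b)\|_I,\\
\E\bigl[\|Z(b+w)\|_I\,;S\bigr]\;&\le\;C\eta\,\|Z(b)\|_I.
\end{align*}
\end{lemma}
\begin{proof}
In the window $W_j$ the martingale $c_j$ is stopped at zero. So $\E|c_j(t)|=\E|c_j(s_j)|$ on the closure of $W_j$.

Let $i\ne j$, and let $\Delta_jc_i$ be the increment of $c_i$ over $W_j$. By \eqref{eq:mart}, $\mathrm{d}c_i=g\dd c_j$ on $W_j$, where $g=L_i/L_j$. Here $g(s_j)=0$ and $|g'|\le C/w$. Integration by parts gives
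\[
\Delta_jc_i\;=\;g(s_j+\eta w)\,c_j(s_j+\eta w)-\int_{W_j}g'(t)c_j(t)\dd t,
\]
and therefore
\begin{equation}\label{eq:cross}
\E|\Delta_jc_i|\;\le\;C\eta\,\E|c_j(s_j)|.
\end{equation}
So $\E\sum_i|c_i|$ grows by at most a factor $1+C\eta$ across each window, and it is constant between windows. With \eqref{eq:lagr}, this proves the first bound, and also shows that $\E|c_j(s_j)|\le C\|Z(b)\|_I$.

Until it hits zero in $W_j$, the process $c_j$ is a Brownian motion run at the deterministic rate $4L_j^2\ge1$. It therefore fails to hit zero with probability at most $(\eta w)^{-1/2}\E|c_j(s_j)|$. Summing over $j$ gives the second bound.

On $S$ we have $c_i(b+w)=\sum_{j>i}\Delta_jc_i$. The third bound now follows from \eqref{eq:lagr} and \eqref{eq:cross}.
\end{proof}

\begin{proposition}\label{prop:block}
For each interval $J=[a,a+h]$ there is a switching rule $\mathcal R_J$ on $J$ such that, from any state at time $a$,
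\[
\Prob{Z(a+h)\ne0}\;\le\;Ch^{-1/2}\|Z(a)\|_J,\qquad
\E\|Z(a+h)\|_J\;\le\;C\|Z(a)\|_J.
\]
\end{proposition}
\begin{proof}
Put $b_n=a+(1-2^{-n})h$ and $I_n=[b_n,b_{n+1}]$. The rule $\mathcal R_J$ sweeps $I_0,I_1,\dots$ in turn, all with the same $\eta$. Let $G_n$ be the event that the sweeps of $I_0,\dots,I_{n-1}$ all succeed, and put
\[
v_n=\E\bigl[\|Z(b_n)\|_{I_n};G_n\bigr].
\]
By Lemma \ref{lem:norm}(b), $v_0\le C\|Z(a)\|_J$ and $\|Z(b_{n+1})\|_{I_{n+1}}\le C\|Z(b_{n+1})\|_{I_n}$. The third bound of Lemma \ref{lem:sweep} therefore gives $v_{n+1}\le C\eta v_n$. Fix $\eta$, depending only on $k$, so small that $C\eta\le\frac12$ here. Then $v_n\le2^{-n}v_0$.

Let $G_\infty=\bigcap_nG_n$. By Lemma \ref{lem:norm}(a), $\E[\|Z(b_n)\|_J;G_\infty]\le v_n\to0$. Continuity and Fatou's lemma show that $Z(a+h)=0$ almost surely on $G_\infty$. By the second bound of Lemma \ref{lem:sweep},
\[
\Prob{G_\infty^c}\;=\;\sum_n\Prob{G_n\setminus G_{n+1}}\;\le\;C\sum_n(2^{-n}h)^{-1/2}v_n\;\le\;Ch^{-1/2}v_0.
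\]
This is the first assertion.

For the second, condition on $\F_{b_{n+1}}$, and use Lemma \ref{lem:norm}(a),(c) and the first bound of Lemma \ref{lem:sweep}:
\[
\E\bigl[\|Z(a+h)\|_J\,;G_n\setminus G_{n+1}\bigr]\;\le\;Cv_n+Ch^{1/2}\,\Prob{G_n\setminus G_{n+1}}.
\]
The sum over $n$ is at most $Cv_0$.
\end{proof}

\begin{theorem}[Near-maximality at a prescribed time]\label{thm:fixed}
There is a constant $C_k$ such that, for every $T>0$, some Markovian strategy satisfies
\[
\Prob{\tau>T}\;\le\;C_k\,d_T(x,y)\qquad\text{for all }x,y\in\Reals^{k+1}.
\]
\end{theorem}
\begin{proof}
Use $\mathcal R_{[0,T]}$, followed by any switching rule. The bound follows from Proposition \ref{prop:block}, Lemma \ref{lem:norm}(b) and \eqref{eq:tv}.
\end{proof}

For $k=1$ and $z_0=0$, this improves the bound $O(T^{-1})$ of \cite[Section 3.3]{BK} to the correct order $T^{-3/2}$.

\subsection{Markovian Kolmogorov couplings attain every rate that passes the test}
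We now apply the rules $\mathcal R_J$ on geometrically growing blocks, a time structure also used in \cite[Section 4]{BK}. Each attempt to couple increases $\E|U|$. To keep the total increase finite, we attempt only small discrepancies and leave the others for later blocks.

\begin{theorem}\label{thm:sufficient}
Let $f:[1,\infty)\to(0,\infty)$ be non-increasing and satisfy \eqref{eq:test}. There are a Markovian strategy and a constant $C_{k,f}$ such that
\[
\Prob{\tau>t}\;\le\;C_{k,f}\,|x-y|\,f(t)\qquad\text{for all }t\ge2\text{ and all }x,y.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: the rule.} Let $R\ge4$, and let $\eps_0,\eps_1,\dots$ be positive numbers with
\begin{equation}\label{eq:eps}
\sum_n\eps_n\le1,\qquad \eps_{n+1}\ge\tfrac12\eps_n.
\end{equation}
These will be chosen in Step 4. The constants $C$ do not depend on them. For $n\ge0$ put
\[
T_n=R^n,\qquad J_n=[T_n,2T_n],\qquad \rho_n=\sqrt{\eps_nT_n},\qquad \theta_n=\rho_n^3/T_n.
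\]
Note that $\theta_n\le\sqrt{T_n}$. The strategy is as follows.
\begin{itemize}
\item[1.] Outside the blocks $J_n$, use reflection if $U\ne0$ and synchronous coupling if $U=0$.
\item[2.] In the block $J_n$, follow $\mathcal R_{J_n}$ so long as $\|Z(t)\|_{J_n}<\theta_n$, and use synchronous coupling otherwise.
\end{itemize}
This is a switching rule: in $J_n$, each open set of $\mathcal R_{J_n}$ is intersected with an open ball. Once the norm is at least $\theta_n$, the functional $Z^\bullet$ is frozen for the rest of the block. Define
\[
a_n=\E|U(T_n)|,\qquad \mu_n=\E\bigl[\|Z(T_n)\|_{J_n}\wedge\theta_n\bigr],\qquad D_n=\{\|Z(T_n)\|_{J_n}<\theta_n\}.
\]
The sequence $a_n$ is non-decreasing, since $|U|$ is a submartingale.

\emph{Step 2: the effect of one block.} Let $Z^*$ be the discrepancy obtained by running $\mathcal R_{J_n}$ without the threshold, from the same state at $T_n$ and with the same $B$. Then $\|Z\|_{J_n}$ is the submartingale $\|Z^*\|_{J_n}$, stopped when it is first at least $\theta_n$. Optional stopping and Proposition \ref{prop:block} give
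\begin{equation}\label{eq:inblock}
\E\bigl[|U(t)|\,;D_n\bigr]\;\le\;\E\bigl[\|Z(t)\|_{J_n};D_n\bigr]\;\le\;C\mu_n\qquad(t\in J_n).
\end{equation}
Off $D_n$, the process $U$ is constant on $J_n$. Between blocks, $|U|$ is a martingale. Hence
\begin{equation}\label{eq:an}
a_{n+1}\;\le\;a_n+C\mu_n.
\end{equation}
If $Z(2T_n)\ne0$, then one of the following occurs.
\begin{itemize}
\item The event $D_n$ fails. This has probability at most $\mu_n/\theta_n$.
\item The event $D_n$ holds and the threshold is reached. By \eqref{eq:inblock} at $t=2T_n$, this has probability at most $C\mu_n/\theta_n$.
\item The event $D_n$ holds and $Z^*(2T_n)\ne0$. By Proposition \ref{prop:block}, this has probability at most $C\mu_n/\sqrt{T_n}\le C\mu_n/\theta_n$.
\end{itemize}
Thus
\begin{equation}\label{eq:pn}
p(2T_n)\;\le\;C\mu_n/\theta_n\;=\;C\,T_n\mu_n/\rho_n^3.
\end{equation}

\emph{Step 3: a recursion for $\mu_n$.} We claim that, for some $C_0\ge1$ depending only on $k$,
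\begin{equation}\label{eq:rec}
T_n\mu_n\;\le\;C_0\Bigl(|z|+a_n\rho_n^2+\sum_{i<n}T_i\mu_i\Bigr).
\end{equation}
For $r\ge1$ we have
\[
Z_r(t)=\sum_{j=1}^r\frac{t^{r-j}}{(r-j)!}\,z_j+\int_0^t\frac{(t-s)^{r-1}}{(r-1)!}\,U(s)\dd s.
\]
Since $|J_n|=T_n\ge1$, Lemma \ref{lem:norm}(b) yields
\[
T_n\|Z(T_n)\|_{J_n}\;\le\;C\Bigl(|z|+T_n|U(T_n)|+\int_0^{T_n}|U|\dd s\Bigr).
\]
Outside the blocks, $|U|\dd s=\frac14|U|\dd[U]$. Off $D_i$, we have $\int_{J_i}|U|\dd s=T_i|U(T_i)|$. Writing $Q=\int_0^{T_n}|U|\dd[U]$, we obtain
\[
T_n\|Z(T_n)\|_{J_n}\;\le\;C\Bigl(|z|+Q+\sum_{i\le n}T_i|U(T_i)|+\sum_{i<n}\mathbf 1_{D_i}\int_{J_i}|U|\dd s\Bigr).
\]
Truncate at $T_n\theta_n=\rho_n^3$, use subadditivity of truncation, and take expectations. By \eqref{eq:inblock},
\begin{equation}\label{eq:split}
T_n\mu_n\;\le\;C\Bigl(|z|+\E[Q\wedge\rho_n^3]+\sum_{i\le n}\E\bigl[(T_i|U(T_i)|)\wedge\rho_n^3\bigr]+\sum_{i<n}T_i\mu_i\Bigr).
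\end{equation}

To bound the term involving $Q$, let $\sigma=T_n\wedge\inf\{t:|U(t)|\ge\rho_n\}$. Doob's inequality gives $\Prob{\sigma<T_n}\le a_n/\rho_n$. It\^o's formula gives
\[
3\,\E\int_0^\sigma|U|\dd[U]\;=\;\E|U(\sigma)|^3-|z_0|^3\;\le\;a_n\rho_n^2,
\]
because either $\sigma=0$ or $|U(\sigma)|\le\rho_n$. Hence $\E[Q\wedge\rho_n^3]\le2a_n\rho_n^2$.

Next, since $R\ge4$, the interval $(T_i/2,T_i)$ lies outside the blocks. There $U$ is a Brownian motion of rate $4$ stopped at zero, and $\E|U(T_i/2)|=a_i\le a_n$. So $\Prob{U(T_i)\ne0}\le a_n/\sqrt{T_i}$, and
\[
\sum_{i\le n}\E\bigl[(T_i|U(T_i)|)\wedge\rho_n^3\bigr]\;\le\;a_n\sum_{i\ge0}\min\Bigl\{T_i,\frac{\rho_n^3}{\sqrt{T_i}}\Bigr\}\;\le\;4a_n\rho_n^2.
\]
The last step sums two geometric series, split at $T_i=\rho_n^2$. Substituting these bounds in \eqref{eq:split} proves \eqref{eq:rec}.

\emph{Step 4: choice of parameters.} Take $R=4C_0+2$, and put $A_n=a_n+|z|/\eps_0$. By \eqref{eq:eps}, $\rho_{n+1}^2\ge\frac R2\rho_n^2$. Hence $\rho_n^2\ge\eps_0$, and
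\[
|z|+a_n\rho_n^2\le A_n\rho_n^2,\qquad \sum_{i<n}\rho_i^2\le\frac{2}{R-2}\,\rho_n^2=\frac{\rho_n^2}{2C_0}.
\]
Since $A_n$ is non-decreasing, induction in \eqref{eq:rec} gives
\[
T_n\mu_n\le2C_0A_n\rho_n^2,\qquad\text{that is,}\qquad \mu_n\le2C_0A_n\eps_n.
\]
By \eqref{eq:an}, $A_{n+1}\le(1+C\eps_n)A_n$. As $\sum_n\eps_n\le1$, it follows that $A_n\le CA_0\le C|z|/\eps_0$ for all $n$. Now \eqref{eq:pn} becomes
\begin{equation}\label{eq:final}
p(2T_n)\;\le\;\frac{C|z|}{\eps_0\,\rho_n}.
\end{equation}

Finally, put $\gamma_n=1/(T_nf(2T_{n+1})^2)$. Monotonicity of $f$ gives
\[
\gamma_n\;\le\;C\int_{2T_{n+1}}^{2T_{n+2}}\frac{\mathrm{d}t}{t^2f(t)^2},
\]
so $\Gamma=\sum_n\gamma_n$ is finite by \eqref{eq:test}. The numbers
\[
\eps_n=\frac1{2\Gamma}\sum_{i\le n}2^{i-n}\gamma_i
\]
satisfy \eqref{eq:eps}. Since $\eps_n\ge\gamma_n/(2\Gamma)$, we have $1/\rho_n\le\sqrt{2\Gamma}\,f(2T_{n+1})$. For $2T_n\le t\le2T_{n+1}$, \eqref{eq:final} therefore gives $p(t)\le p(2T_n)\le C_{k,f}|z|f(t)$.
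\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{thm:necessary}. Assume (iii), and put
\[
F(t)=\int_t^\infty\frac{\mathrm{d}s}{s^2f(s)^2},\qquad \tilde f=fF^{1/4}.
\]
Then $\tilde f$ is positive and non-increasing, and $\tilde f=o(f)$. Moreover $\int_1^\infty(t\tilde f(t))^{-2}\dd t=2\sqrt{F(1)}<\infty$. Theorem \ref{thm:sufficient}, applied to $\tilde f$, gives (ii).
\end{proof}

\subsection{Markovian Kolmogorov couplings are neither efficient nor optimal, from any pair}
\begin{corollary}\label{cor:never}
Consider any immersed coupling, of any index $k\ge1$, from any distinct points $x,y$.
\begin{itemize}
\item[(a)] We have $\sqrt t\,p(t)\to\infty$ and $\limsup_{t\to\infty}\sqrt{t/\log t}\;p(t)=\infty$. In particular $p(t)/d_t(x,y)\to\infty$, so the coupling is not efficient.
\item[(b)] There is a Markovian coupling from $(x,y)$ whose tail is $o(p(t))$. So no Markovian coupling is optimal, even asymptotically and up to a constant factor.
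\end{itemize}
\end{corollary}
\begin{proof}
Since $p$ is non-increasing, Theorem \ref{thm:necessary} gives
\[
\frac1{tp(t)^2}\;\le\;\int_t^\infty\frac{\mathrm{d}s}{s^2p(s)^2}\;\longrightarrow\;0.
\]
A bound $p(t)=O(\sqrt{(\log t)/t})$ would make the integral diverge. Also $d_t(x,y)=O(t^{-1/2})$ by \eqref{eq:tv}. This proves (a). For (b), apply Theorem \ref{thm:main} with $f=p$.
\end{proof}

\section{Inefficiency of couplings with sublinear look-ahead}\label{sec:look}
We turn to Q3, using a notion of look-ahead that does not require a block structure.

\begin{definition}\label{def:look}
Let $\ell:[0,\infty)\to[0,\infty)$. A coupling has \emph{look-ahead at most $\ell$} if there is a filtration $(\F_t)$ such that:
\begin{itemize}
\item[(a)] $B$ and $\tB$ are adapted, and $\tau$ is a stopping time;
\item[(b)] for every $t$, the increments of $B$ after time $t+\ell(t)$ are independent of $\F_t$, and the same is true, separately, of $\tB$.
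\end{itemize}
\end{definition}

The requirement on $\tau$ is automatic if the copies stay together from their first meeting. The definition also covers couplings built on deterministic blocks $[S_n,S_{n+1}]$, as in \cite[Section 4]{BK}. In such a coupling each driving motion continues after $S_n$ independently of the joint past, and copies that agree at the end of a block are kept together. For $S_n\le t<S_{n+1}$, take $\F_t$ to be the joint past up to $S_{n+1}$, and take $\ell(t)=S_{n+1}-t$.

It is proved in \cite[Section 4]{BK} that, for every $\alpha>1$, there is an efficient strategy of this kind with block lengths $\alpha,\alpha^2,\dots$. Its look-ahead is at most $(\alpha-1)t+\alpha$. So linear look-ahead of arbitrarily small slope suffices for efficiency, and the hypothesis of the next theorem cannot be weakened to allow it.

\begin{theorem}\label{thm:look}
Let $k\ge1$ and $x\ne y$. If $\ell(t)=o(t)$, then no coupling from $(x,y)$ with look-ahead at most $\ell$ is efficient. In particular, no coupling with bounded look-ahead is efficient.
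\end{theorem}
\begin{proof}
Let $z_r$ be the first non-zero coordinate of $z$, and suppose that the coupling is efficient. In this proof $C$ may depend on the coupling. By \eqref{eq:tv},
\begin{equation}\label{eq:eff}
p(t)\le Ct^{-r-1/2}\qquad(t>0).
\end{equation}

For all large $s$ we have $s/2+\ell(s/2)\le s$. For $t\ge s$, each of $B(t)-B(s)$ and $\tB(t)-\tB(s)$ is then independent of the event $\{\tau>s/2\}$. Off this event $U(t)-U(s)$ vanishes. Hence, for large $s$ and all $t\ge s$,
\begin{equation}\label{eq:incr}
\|U(t)-U(s)\|_{L^m}\;\le\;2\sqrt{t-s}\;p(s/2)^{1/m}\qquad(m=1,2).
\end{equation}
By Definition \ref{def:look}(b), $\E[U(s)\mid\F_t]$ is the same for all $s\ge t+\ell(t)$. Call it $M(t)$. Then $M$ is a martingale with mean $z_0$. For large $t$, \eqref{eq:incr} gives
\begin{equation}\label{eq:MU}
\|M(t)-U(t)\|_{L^m}\;\le\;2\sqrt{\ell(t)}\;p(t/2)^{1/m}\qquad(m=1,2).
\end{equation}

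\emph{Case 1: $r=0$.} Summing \eqref{eq:incr} over dyadic intervals gives $\|U(t)\|_{L^2}\le Ct^{1/4}$ for $t\ge1$. Hence
\[
\E|U(t)|\;\le\;\|U(t)\|_{L^2}\,p(t)^{1/2}\;\le\;C.
\]
So $\E|M(t)|$ increases to a finite limit. Also $\E|M(t)-U(t)|\to0$, by \eqref{eq:eff} and \eqref{eq:MU}. Given $\delta>0$, choose $t_0\ge1$ such that
\[
\E|M(t)|-\E|M(t_0)|\le\delta,\qquad \E|M(t)-U(t)|\le\delta\qquad(t\ge t_0).
\]
Let $\varsigma=1$ if $M(t_0)\ge0$, and $\varsigma=-1$ otherwise. For $t\ge t_0$ we have $\E[\varsigma M(t)]=\E|M(t_0)|\ge|z_0|$, and so $2\,\E(\varsigma M(t))^-\le\delta$. Consequently
\begin{equation}\label{eq:signs}
\E(\varsigma U(t))^+\ge|z_0|-\delta,\qquad \E(\varsigma U(t))^-\le2\delta\qquad(t\ge t_0).
\end{equation}

Let $K>1$ and $t>t_0$. On $\{\tau\le Kt\}$ we have $V(Kt)=0$, and therefore
\[
\int_{t_0}^t(\varsigma U)^+\dd s\;\le\;|V(t_0)|+\int_{t_0}^{Kt}(\varsigma U)^-\dd s.
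\]
On the complementary event we use the Cauchy--Schwarz inequality:
\[
\E\Bigl[\int_{t_0}^t|U|\dd s\,;\tau>Kt\Bigr]\;\le\;Ct^{5/4}p(Kt)^{1/2}\;\le\;CK^{-1/4}t,
\]
with $C$ independent of $\delta$ and $K$. Combining these two bounds with \eqref{eq:signs} yields
\[
(|z_0|-\delta)(t-t_0)\;\le\;\E|V(t_0)|+2\delta Kt+CK^{-1/4}t.
\]
Divide by $t$. Then let $t\to\infty$, $\delta\to0$ and $K\to\infty$, in that order. We obtain $z_0=0$, a contradiction.

\emph{Case 2: $r\ge1$.} Now the dyadic sum of \eqref{eq:incr} converges, so $U$ is bounded in $L^2$. Hence $\E|U(s)|\le Cp(s)^{1/2}\to0$, which forces $M(t)=0$ for every $t$. By \eqref{eq:eff} and \eqref{eq:MU},
\[
\|U(t)\|_{L^2}=o(t^{1/4-r/2}).
\]
Take $\phi(s)=s^r$ in \eqref{eq:mart}:
\[
Z^\phi(t)\;=\;(-1)^rr!\,z_r+t^rU(t)-r\int_0^ts^{r-1}U(s)\dd s.
\]
It follows that $\|Z^\phi(t)\|_{L^2}=o(t^{r/2+1/4})$. Since $\E U(s)=z_0=0$, the mean of $Z^\phi(t)$ is $(-1)^rr!\,z_r$. Moreover $Z^\phi(t)$ vanishes on $\{\tau\le t\}$. Thus, by \eqref{eq:eff},
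\[
r!\,|z_r|\;\le\;\|Z^\phi(t)\|_{L^2}\,p(t)^{1/2}\;\longrightarrow\;0,
\]
again a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}
The rates available to Markovian couplings of the Kolmogorov diffusion are exactly those that pass the test \eqref{eq:test}, for every index and every pair of distinct starting points (Theorem \ref{thm:main}). There is no fastest such rate, and none of them is efficient (Corollary \ref{cor:never}). At one prescribed time the Markovian constraint costs only a constant factor (Theorem \ref{thm:fixed}), so the loss of efficiency comes from having to serve all time scales with one coupling. Sublinear look-ahead does not restore efficiency (Theorem \ref{thm:look}), while linear look-ahead does \cite{BK}.

Some questions remain. The couplings of Section \ref{sec:positive} have time-dependent transition kernels, and we have not shown that every rate passing the test can be attained with time-homogeneous ones. Nor have we determined the best constant in Theorem \ref{thm:fixed}, or its growth with $k$. Finally, it is asked in \cite{BKpoly} where the best Markovian rate lies, between $t^{-1/2}$ and $t^{-1/3}$, for Brownian motion on the Heisenberg group. The proof of Theorem \ref{thm:necessary} depends on the fact that $V$ can be reduced only by changing the sign of $U$. The L\'evy area has no such monotonicity, so the answer there may take a different form.

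\end{document}
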